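\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[Betti diagrams of graded algebras]{The asymptotic classification of
Betti diagrams of standard graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Macaulay's theorem and the Boij--S\"oderberg inequalities are
asymptotically the only restrictions on the Betti numbers of standard graded
algebras. Up to an error $o(s^{n-1})$, the Betti diagrams of ideals of
regularity at most $s$ in $n$ variables are the non-negative combinations of
pure diagrams of codimension $n-1$ whose Hilbert function is prescribed by a
lexsegment ideal. We also realize the integral diagrams in large interior
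regions exactly. In particular, among the integral diagrams in rows
$D,\dots,D+r$ that Boij--S\"oderberg theory allows for the ideal of an
artinian algebra, a proportion $1-O(1/D)$ do occur.
\end{abstract}

\maketitle

\section{Introduction}
The Multiplicity Conjecture of J.~Herzog, C.~Huneke and
H.~Srinivasan~\cite{HS} was a question about the Betti numbers of standard
graded algebras. M.~Boij and J.~S\"oderberg~\cite{BS1} relaxed it in two ways:
they replaced algebras by modules, and they considered Betti diagrams only up
to scalar multiples. The resulting cone was determined by D.~Eisenbud and
F.-O.~Schreyer~\cite{ES} for Cohen--Macaulay modules and by M.~Boij and
J.~S\"oderberg~\cite{BS2} in general. The work of D.~Erman~\cite{Er} and of
D.~Eisenbud, D.~Erman and F.-O.~Schreyer~\cite{EES} on the integral points of
this cone also concerns modules. It does not tell us which diagrams come from
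algebras, a class that is not closed under direct sums.

For algebras, the main general restriction comes from lexsegment ideals. By
the theorem of A.~Bigatti, H.~Hulett and K.~Pardue~\cite{Bi,Hu,Pa}, they have
the largest Betti numbers for their Hilbert function, and I.~Peeva~\cite{Pe}
showed that all other diagrams arise from theirs by consecutive cancellations.
The problem is to decide which cancellations occur. It has been solved in
special situations, for instance by G.~Campanella~\cite{Ca} for perfect ideals
of height two and by J.~Herzog, L.~Sharifan and M.~Varbaro~\cite{HSV} for
ideals with linear resolution.

In this paper we give an asymptotic solution in any number $n\ge3$ of
variables. To a lexsegment ideal $L$ we attach a polytope $P(L)$. It consists
of the non-negative combinations of pure diagrams of codimension $n-1$ whose
Hilbert function counts the generators of $L$ divisible by the last variable.
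Betti numbers of ideals of regularity $s$ can be of order $s^{n-1}$. We show
that the diagram of every such ideal lies within $O(s^{n-2})$ of the
corresponding polytope, and that every point of every polytope lies within
$o(s^{n-1})$ of the diagram of an ideal (Theorem~\ref{thm:limit}). To leading
order, the Betti diagrams of ideals in $n$ variables are thus governed by
those of modules of finite length in $n-1$ variables.

We then remove the error term in the interior. Theorem~\ref{thm:exact}
realizes, with exactly the Hilbert function of $L$, every integral diagram
whose coefficients on the pure diagrams of bounded width are large and
comparable. Theorem~\ref{thm:density} treats artinian algebras whose ideal
has its diagram in rows $D,\dots,D+r$. Every integral point of the
Boij--S\"oderberg polytope at distance at least a constant times $D^{n-2}$
from the boundary is realized, and this exponent is optimal for $r\ge2$.
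Almost all integral points are therefore Betti diagrams of algebras. We do not
decide what happens on the boundary, where the pure diagrams lie.

The method is to realize pure diagrams by modules supported on finite sets of
points, and to insert many translates of these modules into the coordinate
ring of a union of linear spaces. We use the pure resolutions of~\cite{ES}, in
the version of C.~Berkesch, D.~Erman, M.~Kummini and S.~Sam~\cite{BEKS1}, and
R.~Hartshorne's lifting of monomial ideals~\cite{Ha}. The closest earlier
construction known to us is that of B.~Ullery~\cite{Ul}, who transfers the
resolution of a module to an ideal supported on a linear space in a larger
polynomial ring. The use of the annihilator of a general linear form in
Proposition~\ref{prop:necessary} follows A.~Aramova and J.~Herzog~\cite{AH}.

\section{The polytope attached to a lexsegment ideal}
Let $k$ be an algebraically closed field of any characteristic and let
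$n=m+1\ge3$. Put $T=k[x_1,\dots,x_m]$ and $S=T[z]$, with the standard grading
and with irrelevant ideals $\mathfrak m$ and $\mathfrak n$. Ideals are
homogeneous and proper, and $\beta(I)$ is the Betti diagram of $I$ as a
module. Unless otherwise stated, implied constants depend only on $n$, and on
the parameters $r$ and $\varepsilon$ when these are present.

\begin{dfn}
A \emph{diagram} is a finitely supported real array $\gamma=(\gamma_{i,j})$,
where $0\le i\le m$ and $j\in\mathbb Z$. The entry $\gamma_{i,j}$ lies in
\emph{row} $j-i$. We put $\|\gamma\|=\sum|\gamma_{i,j}|$ and
$K(\gamma)=\sum(-1)^i\gamma_{i,j}t^j$. We call $\gamma$ \emph{balanced} if
$(1-t)^m$ divides $K(\gamma)$. Its \emph{Hilbert function} $H_j(\gamma)$ and
its \emph{length} $e(\gamma)$ are then defined by
$$
\frac{K(\gamma)}{(1-t)^m}=\sum_jH_j(\gamma)t^j,\qquad
e(\gamma)=\sum_jH_j(\gamma).
$$
\end{dfn}

If a balanced diagram lies in rows $a,\dots,b$, then its Hilbert function
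vanishes outside $[a,b]$.

\begin{dfn}
For integers $d=(d_0<\dots<d_m)$, the \emph{pure diagram} $\pi(d)$ has the
entries
$$
\pi(d)_{i,d_i}=\frac{m!}{\prod_{l\ne i}|d_l-d_i|}
$$
and no others. Its \emph{width} is $d_m-d_0-m$. We write $\kappa_j$ for the
pure diagram of width zero in row $j$, whose entries are $\binom mi$.
\end{dfn}

The diagram $\pi(d)$ is balanced of length one, and $\|\pi(d)\|\le2^m$.
By~\cite[Theorems 0.1 and 0.2]{ES}, a positive multiple of $\pi(d)$ is the
Betti diagram of a $T$-module of finite length, and the Betti diagram of any
such module is a non-negative combination of pure diagrams. In particular
$H_j(\pi(d))\ge0$, with strict inequality in the first and the last row of
$\pi(d)$.

Order the variables by $x_1>\dots>x_m>z$. For a lexsegment ideal $L\subset S$,
put $\bar L=L\cap T$, and let $g_j$ be the number of minimal generators of $L$
of degree $j$ that are divisible by $z$. By S.~Eliahou and
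M.~Kervaire~\cite{EK}, a minimal generator of degree $j$ whose last variable
is the $p$th one contributes $\binom{p-1}i$ to $\beta_{i,i+j}$. Hence
\begin{equation}\label{eq:lex}
\beta(L)=\beta(\bar L)+\sum_jg_j\kappa_j,\qquad
\dim L_j-\dim L_{j-1}=\dim\bar L_j+g_j.
\end{equation}
A monomial ideal of $T$ generated in degrees at most $s$ has at most
$\dim T_s=O(s^{n-2})$ minimal generators, since $u\mapsto ux_m^{s-\deg u}$ is
injective on them. If it is a lexsegment ideal, its Betti diagram thus has
norm $O(s^{n-2})$.

\begin{dfn}
The polytope $P(L)$ is the set of non-negative combinations $\gamma$ of pure
diagrams such that $H_j(\gamma)=g_j$ for all $j$.
\end{dfn}

We will use the following observation twice. Let $u$ be a non-negative,
finitely supported function on $\mathbb Z$, and let
$v=\sum_j\max(u_j-u_{j-1},0)$ be its \emph{total increase}. Decomposing its
level sets into intervals expresses $u$ as a non-negative combination of
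indicator functions of intervals, with total weight $v$. The indicator
function of $[a,a+l)$ is the Hilbert function of the module
\begin{equation}\label{eq:interval}
\bigl(T/(x_1,\dots,x_{m-1},x_m^l)\bigr)(-a),
\end{equation}
whose diagram has norm $2^m$ and lies in $l$ consecutive rows.

\begin{prop}\label{prop:necessary}
Let $I\subset S$ have regularity at most $s$, and let $L$ be the lexsegment
ideal generated in degrees at most $s$ with $\dim L_j=\dim I_j$ for $j\le s$.
Then $\|\beta(I)-\gamma\|=O(s^{n-2})$ for some $\gamma\in P(L)$.
\end{prop}

\begin{proof}
Choose coordinates so that $z$ is a general linear form, and let $\bar I$ be
the image of $I$ in $T$. There is an exact sequence of $T$-modules
$$
0\longrightarrow U\longrightarrow I/zI\longrightarrow\bar I\longrightarrow0,
\qquad U=\bigl((I:z)/I\bigr)(-1).
$$
Since $z$ is general, $U$ has finite length and vanishes in degrees above $s$,
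and $\bar I$ has regularity at most $s$. By the Bigatti--Hulett--Pardue
theorem, $\beta(\bar I)$ is bounded by the rows $\le s$ of the diagram of a
lexsegment ideal of $T$. As $I/zI$ has the same Betti numbers as $I$, we get
$$
\|\beta(I)-\beta(U)\|\le\|\beta(\bar I)\|=O(s^{n-2}).
$$
Put $u_j=g_j-\dim U_j$. This vanishes for $j>s$, and by~\eqref{eq:lex} we have
$$
u_j=\dim(T/\bar L)_j-\dim(T/\bar I)_j\qquad\hbox{for $j\le s$}.
$$
M.~Green's hyperplane restriction theorem~\cite{Gr} says that this difference
is non-negative. The Hilbert function of a quotient of $T$ increases by at
most $\dim k[x_1,\dots,x_{m-1}]_j$ in degree $j$. Its increases up to degree
$s$ therefore add up to at most $\dim T_s$, and so do its decreases. Hence $u$
has total increase at most $2\dim T_s$. We obtain $\gamma$ by adding to
$\beta(U)$ the corresponding combination of diagrams of
modules~\eqref{eq:interval}.
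\end{proof}

\begin{prop}\label{prop:width}
For $\gamma\in P(L)$ and $r\ge1$ there is a $\gamma'\in P(L)$ which is a
non-negative combination of pure diagrams of width at most $r$ and satisfies
$\|\gamma-\gamma'\|\le Ce(\gamma)/r$. Here $C$ depends only on $n$.
\end{prop}

\begin{proof}
Let $d$ have width greater than $r$. For every $i$, one of the differences
$|d_l-d_i|$ is at least $r/2$, so $\|\pi(d)\|\le2(m+1)!/r$. Let $d'$ and $d''$
be obtained by deleting the last and the first entry of $d$, and define
$\pi(d')$ and $\pi(d'')$ with $m-1$ in place of $m$. Comparing coefficients
gives
$$
K(\pi(d))=\frac m{d_m-d_0}\bigl(K(\pi(d'))-K(\pi(d''))\bigr).
$$
After division by $(1-t)^{m-1}$, both terms in the parentheses have
non-negative coefficients with sum one. Thus the Hilbert function of $\pi(d)$
has total increase at most $m/r$. Write it as a combination of intervals, and
cut these into intervals of length at most $r$. The total weight is then at
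most $(m+1)/r$. Replacing $\pi(d)$ by the corresponding combination of
diagrams of modules~\eqref{eq:interval}, for each such $d$, proves the claim.
\end{proof}

\section{Modules supported on finite sets of points}
We identify $k^m$ with the chart $z\ne0$ of $\mathbb P^m$. For $p\in k^m$, let
$\mathcal O_p\cong k[z]$ be the quotient of $S$ by the ideal of $p$.

\begin{dfn}
A \emph{tile} is a graded submodule $N\subseteq\bigoplus_{p\in Z}\mathcal O_p$
of finite colength with $N_0\ne0$, where $Z\subset k^m$ is finite. We call $Z$
its \emph{support} and $|Z|$ its \emph{size}. The shifted tile $N(-j)$
\emph{starts} in row $j$. A tile of size one is a \emph{single}.
\end{dfn}

Since $z$ is regular on $N$, the diagram $\beta(N)$ is that of the $T$-module
$N/zN$. It is therefore balanced, of length $|Z|$, and $H_0(\beta(N))\ge1$. A
single starting in row $j$ has the diagram $\kappa_j$. Affine transformations
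of $k^m$ move tiles to tiles with the same diagram.

We say that $p$ is \emph{available in degree $j$} for an ideal $J$ if $S/J$
has a submodule isomorphic to $\mathcal O_p(-j+1)$. It is then available in
all higher degrees.

\begin{prop}\label{prop:insert}
Let $N_\nu(-j_\nu)$ be finitely many shifted tiles with disjoint supports.
Suppose that every point in the support of $N_\nu$ is available in degree
$j_\nu$ for $J$. Then there is an ideal $I\supseteq J$ with
$$
\beta(I)=\beta(J)+\sum_\nu\beta(N_\nu(-j_\nu)).
$$
\end{prop}

\begin{proof}
The submodules of $S/J$ belonging to different points have different
associated primes, so their sum is direct. Hence $S/J$ contains
$N'=\bigoplus N_\nu(-j_\nu+1)$. Define $I$ by $I/J=zN'\cong N'(-1)$. The
inclusion $I/J\to S/J$ is $z$ times a homomorphism, so it induces zero on
$\operatorname{Tor}(-,k)$. The connecting maps of $0\to J\to I\to I/J\to0$
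factor through this induced map, and they vanish as well.
\end{proof}

\begin{example}
Let $n=3$, and let $J$ be the ideal of six general points. Each of them is
available in degree three. Use the coordinate ring of four of the points as
one tile and the other two points as singles, all starting in row three. We
get the ideal of an artinian algebra with the diagram
$$
\begin{array}{c|ccc}3:&7&7&2\\4:&-&2&-\\5:&-&-&1\end{array}
=\boxed{\begin{array}{ccc}4&3&-\\-&-&-\\-&-&-\end{array}}
+\boxed{\begin{array}{ccc}1&-&-\\-&2&-\\-&-&1\end{array}}
+2\cdot\boxed{\begin{array}{ccc}1&2&1\\-&-&-\\-&-&-\end{array}}.
$$
\end{example}

\begin{prop}\label{prop:puretile}
For every $d$ with $d_0=0$ there is a tile with the diagram $w_d\pi(d)$, where
$w_d$ is its size.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_q$ be the integers in $[0,d_m]$ that do not occur in $d$. On
$Y=(\mathbb P^1)^q\times\mathbb P^m$, take $m+q$ general forms of multidegree
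$(1,\dots,1)$. By Bertini's theorem, their zero scheme $\tilde Z$ is finite,
reduced and non-empty. The pairs of distinct points of $Y$ with the same image
in $\mathbb P^m$ depend on $m+2q$ parameters, and such a pair imposes $2m+2q$
conditions on the forms. Thus $\tilde Z$ maps isomorphically onto a set
$Z\subset\mathbb P^m$. After a change of coordinates, $Z\subset k^m$.

We now follow~\cite[\S5]{ES} and~\cite[\S3]{BEKS1}. Twist the Koszul complex
of the forms by $\mathcal O(e_1-1,\dots,e_q-1;0)$ and take its direct image on
$\mathbb P^m$. The $i$th term has no cohomology along the fibres if $i$ is one
of the $e_l$. If $i=d_l$, it has cohomology only in degree $d_l-l$. The direct
image therefore comes from a complex $F_m\to\dots\to F_0$ of free $S$-modules,
with $F_l$ generated in degree $d_l$. On $\mathbb P^m$ this complex resolves a
line bundle on $Z$. Its homology has codimension $m$, so it is acyclic, and it
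resolves a Cohen--Macaulay module $N$ of dimension one with associated sheaf
$\mathcal O_Z$. As $N$ is generated in degree zero, it embeds with finite
colength in $\bigoplus_{p\in Z}\mathcal O_p$. A balanced diagram with the
support of $\pi(d)$ is a multiple of $\pi(d)$, and the lengths determine the
multiple.
\end{proof}

For $0\le l\le m$, let $B_l$ be the coordinate ring of $l+1$ affinely
independent points. This is a tile, and $B_0$ is a single. For $r\ge1$, let
$\mathcal T_r$ consist of $B_0,\dots,B_m$ and one tile from
Proposition~\ref{prop:puretile} for each $d$ with $d_0=0$ and width between
$1$ and $r$. This is a finite set. We extend the notation $w_d$ to all $d$ by
shifting, with $w_d=1$ in width zero.

\begin{prop}\label{prop:round}
There is a constant $C=C(n,r)$ with the following property. Let
$\gamma=\sum c_d\pi(d)+\rho$ be an integral diagram, where the sum is over all
$d$ of width at most $r$ in rows $a,\dots,b$. Suppose that $\rho$ is balanced
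and lies in these rows, and that its entries and its Hilbert function are
bounded in absolute value by $E\ge1$. If $c=\min c_d\ge CE$, then $\gamma$ is
a sum of diagrams of shifted tiles from $\mathcal T_r$. This sum can be chosen
so that at least $c/2$ singles start in each of the rows $a,\dots,b$.
\end{prop}

\begin{proof}
Let $\zeta_p$, for $1\le p\le m$, be the diagram with ones in the positions
$(p,p)$ and $(p-1,p)$. The module $B_l/zB_l$ is cyclic with Hilbert function
$(1,l)$. The differential of its Koszul complex in internal degree $p$ has the
kernel $\bigwedge^pV$, where $V$ is the $(m-l)$-dimensional space of linear
forms annihilating it. Hence
$$
\beta(B_l)=\kappa_0+l\kappa_1-
\sum_{p=1}^m\left(\binom mp-\binom{m-l}p\right)\zeta_p.
$$
The polynomials $(1+t)^m-(1+t)^{m-l}$, for $1\le l\le m$, form a basis of
$\mathbb Zt+\dots+\mathbb Zt^m$. So each $\zeta_p$ is an integral combination
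of $\kappa_1$ and the $\beta(B_l)$.

Call $\kappa_a,\dots,\kappa_b$ and the diagrams $\beta(B_l(-j))$, for
$1\le l\le m$ and $a\le j<b$, \emph{elementary}. Let $\rho'$ be an integral
balanced diagram in rows $a,\dots,b$ whose entries and Hilbert function are
bounded by $E'$. Then $\rho'-\sum H_j(\rho')\kappa_j$ has $K=0$. It is
therefore an integral combination of shifts of the $\zeta_p$, and each
coefficient is an alternating sum of at most $m$ of its entries. It follows
that $\rho'$ is an integral combination of elementary diagrams with
coefficients bounded by $C_1E'$, where $C_1$ depends only on $n$.

Let $C_2=C_2(n,r)$ bound the entries and the Hilbert function of
$\sum w_d\pi(d)$, and put $B=\lceil C_1(E+C_2)\rceil$. Each elementary diagram
is a non-negative combination of pure diagrams of width at most one.
Subtracting $B$ times the sum of all elementary diagrams from $\gamma$
therefore decreases each $c_d$ by $O(E)$. Next, round each new coefficient
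down to a multiple of $w_d$. For large $C$, the rounded coefficients are at
least $c/2$, and they give a sum of diagrams of tiles. What is left over is an
integral diagram $\rho'$ as above, with $E'=E+C_2$. Adding to it the $B$
copies of the elementary diagrams, we get a non-negative integral combination
of these.
\end{proof}

\section{The arrangement of tiles on a grid}
Choose injective maps $\lambda_1,\dots,\lambda_m\colon\mathbb N\to k$. For
$a\in\mathbb N^m$, put
$$
p_a=(\lambda_1(a_1),\dots,\lambda_m(a_m)),\qquad
f_a=\prod_{i=1}^m\prod_{l<a_i}(x_i-\lambda_i(l)z).
$$
Then $f_a(p_b)\ne0$ if and only if $a\le b$ coordinatewise. For a monomial
ideal $Q\subset T$, let $J_Q\subset S$ be generated by the $f_a$ with
$x^a\in Q$. We define the increasing finite sets
$$
A_j(Q)=\{b\in\mathbb N^m:\ x^b\notin Q,\hbox{ and $Q$ contains all multiples
of $x^b$ of degree $\ge j$}\}.
$$

\begin{prop}\label{prop:grid}
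We have $\beta(J_Q)=\beta(Q)$, and if $b\in A_j(Q)$, then $p_b$ is available
in degree $j$ for $J_Q$.
\end{prop}

\begin{proof}
The $f_a$ form a basis of $S$ over $k[z]$, and
$x_if_a=f_{a+e_i}+\lambda_i(a_i)zf_a$, where $e_i$ is a unit vector. So
$S/J_Q$ is free over $k[z]$ on the $f_a$ with $x^a\notin Q$, and $J_Q$ reduces
to $Q$ modulo $z$. This proves the first claim. By triangularity, evaluation
embeds $S/J_Q$ in the product of the $\mathcal O_{p_c}$ with $x^c\notin Q$. If
$b\in A_j(Q)$, then all $a\ge b$ with $x^a\notin Q$ have $|a|<j$. A linear
combination of the corresponding forms $z^{j-1-|a|}f_a$ is non-zero at $p_b$
and zero at all the other $p_c$. It generates a copy of
$\mathcal O_{p_b}(-j+1)$.
\end{proof}

The maps $\lambda_i$ are at our disposal, and we now choose them so that the
grid is almost covered by copies of any given tile.

\begin{prop}\label{prop:place}
For $r\ge1$ and $\delta>0$ there is a constant $C=C(n,r,\delta)$ with the
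following property. Let $Q\subset T$ be a monomial ideal. Consider a finite
family of shifted tiles from $\mathcal T_r$ starting in rows $1,\dots,s$, and
let $M_j$ be the total size of those that start in rows $\le j$. Suppose that
\begin{itemize}
\item[i)] the number of singles starting in any row is at least $\delta$ times
the total size of the other tiles starting in that row, and
\item[ii)] $M_j\le|A_j(Q)|-Cs^{n-2}$ whenever $j\le s$ and $M_j>0$.
\end{itemize}
Then, for suitable $\lambda_i$, the tiles can be moved to disjoint supports so
that those starting in row $j$ are supported on $\{p_b:b\in A_j(Q)\}$.
\end{prop}

\begin{proof}
Let $Z_1,\dots,Z_\tau$ be the supports of the tiles in $\mathcal T_r$. After
applying a general linear transformation to each of them, we may assume that
the first coordinate of $p_1+\dots+p_\tau$ is an injective function on
$Z_1\times\dots\times Z_\tau$. The sum $Z^*=Z_1+\dots+Z_\tau$ is then a
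disjoint union of translates of any one $Z_t$, and the translates $Z^*+(0,y)$,
for $y\in k^{m-1}$, are pairwise disjoint.

Let $\Lambda_1$ be the set of first coordinates of $Z^*$. The other
coordinates of its points generate a finitely generated subgroup of $k$.
Taking large boxes in this group, we find a finite set $\Lambda'\subset k$
such that an arbitrarily large proportion of its elements remain in $\Lambda'$
when any one of these coordinates is added. Put
$\Lambda_2=\dots=\Lambda_m=\Lambda'$ and $\Lambda=\prod\Lambda_i$. We can thus
arrange that, for each $t$, the set $\Lambda$ contains $q_t$ disjoint
translates of $Z_t$, where
$$
|\Lambda|-q_t|Z_t|\le\delta q_t|Z_t|.
$$
Let $\lambda_i$ run through disjoint translates of $\Lambda_i$, one after the
other. This divides $\mathbb N^m$ into \emph{boxes} with sides $|\Lambda_i|$,
indexed by $\mathbb N^m$, and each box corresponds to a translate of
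$\Lambda$.

Write $A_j=A_j(Q)$. If $a\le b\le c$ and $a,c\in A_j$, then $b\in A_j$.
Consider a sequence of boxes with indices $v+l(1,\dots,1)$, $l\ge0$, where
some coordinate of $v$ is zero. If three of them meet $A_j$, the middle one is
contained in $A_j$. For $j\le s$, at most $ms^{m-1}$ such sequences meet
$A_j$. Hence $A_j$ contains at least $|A_j|/|\Lambda|-2ms^{n-2}$ boxes.

Next we group the tiles starting in a given row into \emph{packages}, each of
which fits in a box. For each type $t$ other than the single, we form as many
packages as possible from $q_t$ tiles of type $t$ and $|\Lambda|-q_t|Z_t|$
singles. By i) there are enough singles. The remaining tiles of type $t$ form
one more package. The remaining singles are divided into packages of
$|\Lambda|$, with at most one smaller package. In each row, all but at most
$\tau$ packages have size $|\Lambda|$. So at most $M_j/|\Lambda|+\tau s$
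packages start in rows $\le j$.

Take $C=(2m+\tau)|\Lambda|$. By ii), the number of packages starting in rows
$\le j$ is at most the number of boxes in $A_j$. We may therefore assign
distinct boxes to the packages in increasing order of their rows.
\end{proof}

A tile is spread over several rows, but all its points have to be available in
the first of them. We gain the room for this by enlarging $\bar L$ slightly.

\begin{prop}\label{prop:enlarge}
Let $L$ be a lexsegment ideal generated in degrees at most $s$, and let
$\mu_j$ be the number of minimal generators of $\bar L$ of degree $j$. Let
$j\mapsto j^+$ be a non-decreasing function on $\mathbb N$ with $0^+=0$ and
$j\le j^+\le j+R$. Put
$$
Q_j=\{u\in T_j:\ ux_m^{j^+-j}\in\bar L\}.
$$
Then $Q$ is a lexsegment ideal containing $\bar L$. We have
$\dim(Q/\bar L)_j\le\mu_{j+1}+\dots+\mu_{j+R}$, and $Q$ has at most
$\mu_j+\dots+\mu_{j+R}$ minimal generators of degree $j$. Moreover,
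\begin{equation}\label{eq:available}
|A_j(Q)|\ge\sum_{i\le j^+}\bigl(g_i-\dim(Q/\bar L)_i\bigr).
\end{equation}
\end{prop}

\begin{proof}
Each $Q_j$ is a lexsegment containing $\bar L_j$. We will use that a monomial
of $L$ stays in $L$ when one of its variables is replaced by a larger one. Let
$u\in Q_j$ be a monomial. If $j^+=j$, then $u\in\bar L$. Otherwise
$x_iux_m^{j^+-j-1}\in\bar L$. In both cases $x_iu\in Q_{j+1}$, so $Q$ is an
ideal.

If $u\notin\bar L$, take the least $l$ with $ux_m^l\in\bar L$. Then
$1\le l\le R$, and $ux_m^l$ is a minimal generator of $\bar L$, because its
quotient by $x_m$ is not in $\bar L$. This bounds $\dim(Q/\bar L)_j$. The
bound on the generators follows, since a minimal generator of $Q$ that lies in
$\bar L$ is a minimal generator of $\bar L$.

Let $W$ be the set of $b$ such that $|b|\le j^+$, $x^b\notin\bar L$ and
$x^bz^{j^+-|b|}\in L$. By~\eqref{eq:lex}, we have $|W|=\sum_{i\le j^+}g_i$.
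Let $b\in W$, and let $x^a$ be a multiple of $x^b$ of degree
$i=\max(j,|b|)$. Replacing $z$ by larger variables gives
$x^ax_m^{j^+-i}\in\bar L$. Since $i^+\ge j^+$, we get $x^a\in Q$. Thus either
$x^b\in Q$ or $b\in A_j(Q)$, which proves~\eqref{eq:available}.
\end{proof}

\section{The realization of diagrams by ideals}
We begin with the asymptotic classification. Note that
$e(\gamma)\le\dim S_s=O(s^{n-1})$ for $\gamma\in P(L)$ when $L$ is generated
in degrees at most $s$.

\begin{thm}\label{thm:limit}
For every $\varepsilon>0$ there is a constant $C=C(n,\varepsilon)$ such that
the following holds for every lexsegment ideal $L\subset S$ generated in
degrees at most $s$.
\begin{itemize}
\item[i)] If $I$ has regularity at most $s$ and $\dim I_j=\dim L_j$ for
$j\le s$, then $\|\beta(I)-\gamma\|\le Cs^{n-2}$ for some $\gamma\in P(L)$.
\item[ii)] For every $\gamma\in P(L)$ there is an ideal $I$ of regularity at
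most $s$ with
$$
\|\beta(I)-\gamma\|\le\varepsilon e(\gamma)+Cs^{n-2}
\quad\hbox{and}\quad|\dim I_j-\dim L_j|\le Cs^{n-2}\hbox{ for all $j$}.
$$
If $S/L$ is artinian, then $S/I$ can be chosen to be artinian.
\end{itemize}
\end{thm}

\begin{proof}
Part i) is Proposition~\ref{prop:necessary}. For ii), we may assume
$\varepsilon<1$. By Proposition~\ref{prop:width}, at the cost of an error
$\varepsilon e(\gamma)/2$, we may also assume that $\gamma=\sum c_d\pi(d)$
involves only widths at most $r$, where $r=r(n,\varepsilon)$.

Put $\eta=2^{-m-2}\varepsilon$. For each $d$ of positive width, take
$\lfloor(1-\eta)c_d/w_d\rfloor$ shifted tiles with the diagram $w_d\pi(d)$.
Then add singles so that the sum $\gamma'$ of all the diagrams has the Hilbert
function $g$. Only $O(s)$ sequences $d$ occur, so
$$
\|\gamma-\gamma'\|\le2^{m+1}\eta e(\gamma)+O(s)
=\varepsilon e(\gamma)/2+O(s).
$$
At least $\eta g_j$ singles start in row $j$. The other tiles starting there
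have total size at most $wg_j$, where $w$ is the largest size in
$\mathcal T_r$. So condition i) of Proposition~\ref{prop:place} holds with
$\delta=\eta/w$.

Define $Q$ by Proposition~\ref{prop:enlarge}, with $j^+=j+r$ for $j\ge1$. It
is generated in degrees at most $s$, and both $\|\beta(Q)\|$ and
$\dim Q/\bar L$ are $O(s^{n-2})$. The tiles starting in rows $\le j$ lie in
rows $\le j+r$. Hence~\eqref{eq:available} gives
$$
M_j\le\sum_{i\le j+r}g_i\le|A_j(Q)|+O(s^{n-2}).
$$
Now discard tiles in increasing order of their starting rows, taking the
singles last within each row. Stop when the discarded size first exceeds
$C's^{n-2}$, or when no tile is left. This preserves condition i) of
Proposition~\ref{prop:place}, and for a large constant $C'$ it ensures
condition ii).

Propositions~\ref{prop:place}, \ref{prop:grid} and~\ref{prop:insert} give an
ideal $I$ with $\beta(I)=\beta(Q)+\gamma'-\rho$, where $\rho$ is the sum of
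the discarded diagrams. This diagram lies in rows $\le s$, and both $\|\rho\|$
and $e(\rho)$ are $O(s^{n-2})$. Finally, \eqref{eq:lex} shows that
$$
\dim I_j-\dim L_j=\sum_{i\le j}\bigl(\dim(Q/\bar L)_i-H_i(\rho)\bigr)
=O(s^{n-2}).
$$

If $S/L$ is artinian, then $J_Q$ is the ideal of the points $p_b$ with
$b\in A_s(Q)$. Their number is at most $\dim T/\bar L=e(\gamma)$, so only
$O(s^{n-2})$ of them are unused. Placing a single that starts in row $s$ at
each unused point makes $S/I$ artinian and preserves the estimates.
\end{proof}

By~\eqref{eq:lex}, the diagrams $\beta(\bar L)+\gamma$ with $\gamma\in P(L)$
have the same Hilbert series as $L$. We next realize such diagrams exactly.
The number $G$ below is the order of magnitude of $g_j$ when about $s^{n-1}$
generators are spread evenly over the rows $D,\dots,s$.

\begin{thm}\label{thm:exact}
For $r\ge1$ and $\varepsilon>0$ there is an $s_0=s_0(n,r,\varepsilon)$ with
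the following property. Let $s\ge s_0$ and $1\le D\le s$, and put
$G=s^{n-1}/(s-D+1)$. Let $L$ be a lexsegment ideal whose minimal generators
have degrees in $[D,s]$. Suppose that $\gamma\in P(L)$ is integral and that
$$
\gamma=\sum c_d\pi(d),\qquad\varepsilon G\le c_d\le G/\varepsilon,
$$
where the sum is over all $d$ of width at most $r$ in rows $D,\dots,s$. Then
$\beta(\bar L)+\gamma$ is the Betti diagram of an ideal of $S$.
\end{thm}

\begin{proof}
We have $G\ge s^{n-2}$ and $g_j=O(G)$. We first show that the number $\mu_j$
of generators of $\bar L$ of degree $j\le s$ is $O(G/\sqrt s)$. The monomials
of $S_j$ fall into lexicographically consecutive runs
$$
ux_m^\nu,\ ux_m^{\nu-1}z,\ \dots,\ uz^\nu,\qquad
u\in k[x_1,\dots,x_{m-1}],
$$
and only the first monomial of a run lies in $T$. There are $O(s^{n-5/2})$
runs with $\nu\le\sqrt s$. The generators of $L$ of degree $j$ form an
interval. With at most one exception, a run that begins with a generator
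therefore consists of generators, and it contributes $\nu$ to $g_j$. Hence
$$
\mu_j\le O(s^{n-5/2})+g_j/\sqrt s+1=O(G/\sqrt s).
$$

Let $R>r$ be an integer, to be chosen below in terms of $n$, $r$ and
$\varepsilon$ only. Apply Proposition~\ref{prop:enlarge} with
$j^+=\min(j+R,s)$ for $D\le j\le s$, and with $j^+=j$ otherwise. The generators
of $Q$ have degrees in $[D,s]$. The diagram $\rho=\beta(\bar L)-\beta(Q)$ lies
in rows $D,\dots,s$ and is balanced, with $H_j(\rho)=-\dim(Q/\bar L)_j$. Its
entries and its Hilbert function are $O(RG/\sqrt s)$. For large $s$,
Proposition~\ref{prop:round} thus writes $\gamma+\rho$ as a sum of diagrams of
shifted tiles, with at least $\varepsilon G/2$ singles starting in each of the
rows $D,\dots,s$. Put
$$
g_j'=H_j(\gamma+\rho)=g_j-\dim(Q/\bar L)_j.
$$
Then $\varepsilon G/2\le g_j'\le g_j$ for $D\le j\le s$.

Put $j_0=\max(D,s-R)$, and reserve $\lceil\varepsilon G/4\rceil$ singles in
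each of the rows $j_0,\dots,s$. At least $\varepsilon G/5$ singles remain in
every row. The tiles starting in one row have total size $O(G)$, with a
constant that does not depend on $R$. So the unreserved tiles satisfy
condition i) of Proposition~\ref{prop:place} for some
$\delta=\delta(n,r,\varepsilon)$. Let $C$ be the constant in that proposition,
and now fix $R\ge r+4C/\varepsilon$.

We check condition ii) for the unreserved tiles. For $D\le j<j_0$, we get
from~\eqref{eq:available} that
$$
M_j\le\sum_{i\le j+r}g_i'
\le\sum_{i\le j+R}g_i'-\frac{(R-r)\varepsilon G}2
\le|A_j(Q)|-Cs^{n-2}.
$$
For $j_0\le j\le s$ we have $j^+=s$, so $|A_j(Q)|$ is at least the total size
$\sum g_i'$ of all the tiles. The number of reserved singles is at least
$$
\min(R+1,s-D+1)\,\frac{\varepsilon G}4
\ge\min\left(Cs^{n-2},\frac{\varepsilon s^{n-1}}4\right),
$$
which equals $Cs^{n-2}$ for large $s$. Thus ii) holds for these $j$ too.

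Place the unreserved tiles by Proposition~\ref{prop:place}. Since
$|A_{j_0}(Q)|\ge\sum g_i'$, enough points of $A_{j_0}(Q)$ are left for the
reserved singles. Propositions~\ref{prop:grid} and~\ref{prop:insert} now give
an ideal with the diagram $\beta(Q)+\gamma+\rho=\beta(\bar L)+\gamma$.
\end{proof}

\begin{rmk}
Suppose that $L$ is generated in degrees $D,\dots,s$, and that $g_j/G$ lies
between two fixed positive constants for $D\le j\le s$. Then the Hilbert
function in Theorem~\ref{thm:limit} ii) can be kept exactly, with an error
$o(s^{n-1})$ in the diagram. Indeed, first bound the widths by
Proposition~\ref{prop:width}. There is a point of $P(L)$ all of whose
coefficients in those widths are comparable to $G$: give every diagram of
positive width a small multiple of $G$ as coefficient, and fill up with the
$\kappa_j$. Move $\gamma$ slightly towards this point, round each $c_d$ of
positive width down to a multiple of $w_d$, and fill up with the $\kappa_j$
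again. Theorem~\ref{thm:exact} applies to the result. For these Hilbert
functions, $P(L)$ therefore describes to leading order which consecutive
cancellations in $\beta(L)$ occur in regularity at most $s$.
\end{rmk}

When the number of rows is fixed, we can get much closer to the boundary. Fix
$r\ge1$. For $d$ in rows $D,\dots,D+r$, let $v_d$ be the diagram with the
entries
$$
(v_d)_{i,d_i}=\prod_{l\ne i}\frac{d_l}{|d_l-d_i|}.
$$
It is obtained from the normalized pure diagram of type $(0,d_0,\dots,d_m)$ by
removing the initial entry $1$. Let $\Delta_D$ be the convex hull of the
$v_d$. By~\cite{ES}, it contains $\beta(I)$ whenever
$\mathfrak n^{D+r}\subseteq I\subseteq\mathfrak n^D$.

\begin{thm}\label{thm:density}
There is a constant $C=C(n,r)$ such that every integral point of $\Delta_D$ at
distance at least $CD^{n-2}$ from its relative boundary is the Betti diagram
of an ideal $I$ with $\mathfrak n^{D+r}\subseteq I\subseteq\mathfrak n^D$.
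Consequently, the proportion of the integral points of $\Delta_D$ that are
Betti diagrams of such ideals is $1-O(1/D)$.
\end{thm}

\begin{proof}
Let $\Pi$ be the convex hull of the $\pi(d)$ in rows $D,\dots,D+r$. Up to a
shift, it does not depend on $D$. These pure diagrams span the space of
balanced diagrams in the same rows, by~\cite[Proposition 1]{BS2}. Put
$$
q=\dim S_{D-1}=\dim T/\mathfrak m^D=D^m/m!+O(D^{m-1}).
$$
A diagram $\beta$ has $1-K(\beta)$ divisible by $(1-t)^n$ if and only if
$\beta-\beta(\mathfrak m^D)$ is balanced of length $q$. So $\Delta_D$ lies in
the affine span of $\Delta'=\beta(\mathfrak m^D)+q\Pi$. We have
$\|\beta(\mathfrak m^D)\|=O(D^{m-1})$ and $\|v_d-q\pi(d)\|=O(D^{m-1})$. Thus
the Hausdorff distance between the two polytopes is $O(D^{m-1})$.

Let $\beta$ be as in the theorem, and recall that $m-1=n-2$. By convexity,
$\beta$ lies in $\Delta'$ at distance at least $(C-O(1))D^{m-1}$ from its
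boundary. Prolong the segment from the barycentre of $\Delta'$ through $\beta$
by this distance. This shows that
$$
\beta-\beta(\mathfrak m^D)=\sum c_d\pi(d),\qquad c_d\ge C'D^{m-1}
\hbox{ for all $d$},
$$
where $C'$ tends to infinity with $C$. By Proposition~\ref{prop:round}, this
diagram is a sum of diagrams of shifted tiles of total size $q$, starting in
rows $\ge D$, with at least $C'D^{m-1}/2$ singles. Let $w$ be the largest size
in $\mathcal T_r$. Since $q-\dim S_{D-w}\le wD^{m-1}$, the tiles other than
singles have total size at most $\dim S_{D-w}$ when $C$ is large.

We translate these tiles one at a time, so that their supports together impose
independent conditions on $S_{D-1}$. At each step, fewer than $\dim S_{D-w}$
points have been placed, so a non-zero form $f$ of degree $D-w$ vanishes on
them. Translate the next support so that it avoids the zeros of $f$. Its
points are separated by forms of degree $w-1$, and multiplying these by $f$
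shows that the new conditions are independent of the old ones. We then place
the singles in the same way, using forms $f$ of degree $D-1$.

The result is a set of $q$ points imposing independent conditions on
$S_{D-1}$. Its ideal $J$ reduces to $\mathfrak m^D$ modulo $z$, and every
point is available in degree $D$. Proposition~\ref{prop:insert} gives an ideal
$I$ with $\beta(I)=\beta$. The inclusions follow, since $(1-t)^n$ divides
$1-K(\beta)$ and $\beta$ lies in rows $D,\dots,D+r$.

Finally, the integral points of the affine span form a translate of a fixed
lattice of full rank. The polytope $\Delta_D$ is within $O(D^{m-1})$ of a
translate of $q\Pi$, and $q$ has order $D^m$. So only a proportion $O(1/D)$ of
its integral points lie within $CD^{m-1}$ of the boundary.
\end{proof}

\begin{rmk}
For $r\ge2$, the exponent $n-2$ in Theorem~\ref{thm:density} cannot be
lowered. Start with
$\frac12\beta(\mathfrak n^D)+\frac12\beta(\mathfrak n^{D+r})$, move a fraction
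$\delta/D$ of the way towards the barycentre of $\Delta_D$, and round to an
integral point. Its distance from the boundary has order $\delta D^{m-1}$. An
ideal with this diagram would have $\dim I_D\sim\frac12\dim S_D$ and
$$
\dim I_{D+1}-\dim I_D=\left(\tfrac12+O(\delta)+o(1)\right)
\frac{D^{m-1}}{(m-1)!}.
$$
Macaulay's theorem requires the factor in parentheses to be at least
$2^{-(m-1)/m}+o(1)$. This fails when $\delta$ is small and $D$ is large.
\end{rmk}

\begin{rmk}
C.~Berkesch, D.~Erman, M.~Kummini and S.~Sam~\cite{BEKS2} used pure diagrams
to determine the possible shapes of resolutions of modules.
Theorem~\ref{thm:density} transfers their result to algebras. If
$d_i-d_{i-1}=1$ and the other consecutive differences of $d$ tend to infinity,
then the columns $i-1$ and $i$ of $\pi(d)$ become equal and dominate the
others. Hence, for any positive numbers $a_1,\dots,a_{n-1}$, there are ideals
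of artinian algebras in $n$ variables whose total Betti numbers approach the
proportions
$$
a_1:(a_1+a_2):\dots:(a_{n-2}+a_{n-1}):a_{n-1}.
$$
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AH} A.~Aramova and J.~Herzog, \emph{Almost regular sequences and
Betti numbers}, Amer. J. Math. \textbf{122} (2000).
\bibitem{BEKS1} C.~Berkesch, D.~Erman, M.~Kummini and S.~V.~Sam, \emph{Poset
structures in Boij--S\"oderberg theory}, arXiv:1010.2663.
\bibitem{BEKS2} C.~Berkesch, D.~Erman, M.~Kummini and S.~V.~Sam, \emph{Shapes
of free resolutions over a local ring}, Math. Ann. \textbf{354} (2012).
\bibitem{Bi} A.~M.~Bigatti, \emph{Upper bounds for the Betti numbers of a
given Hilbert function}, Comm. Algebra \textbf{21} (1993).
\bibitem{BS1} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of
Cohen--Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc.
\textbf{78} (2008).
\bibitem{BS2} M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded
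modules and the multiplicity conjecture in the non-Cohen--Macaulay case},
Algebra Number Theory \textbf{6} (2012).
\bibitem{Ca} G.~Campanella, \emph{Standard bases of perfect homogeneous
polynomial ideals of height 2}, J. Algebra \textbf{101} (1986).
\bibitem{EES} D.~Eisenbud, D.~Erman and F.-O.~Schreyer, \emph{Filtering free
resolutions}, arXiv:1001.0585.
\bibitem{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded
modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22}
(2009).
\bibitem{EK} S.~Eliahou and M.~Kervaire, \emph{Minimal resolutions of some
monomial ideals}, J. Algebra \textbf{129} (1990).
\bibitem{Er} D.~Erman, \emph{The semigroup of Betti diagrams},
arXiv:0806.4401.
\bibitem{Gr} M.~Green, \emph{Restrictions of linear series to hyperplanes, and
some results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389}
(1989).
\bibitem{Ha} R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ.
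Math. IH\'ES \textbf{29} (1966).
\bibitem{HSV} J.~Herzog, L.~Sharifan and M.~Varbaro, \emph{The possible
extremal Betti numbers of a homogeneous ideal}, Proc. Amer. Math. Soc.
\textbf{142} (2014).
\bibitem{HS} J.~Herzog and H.~Srinivasan, \emph{Bounds for multiplicities},
Trans. Amer. Math. Soc. \textbf{350} (1998).
\bibitem{Hu} H.~A.~Hulett, \emph{Maximum Betti numbers of homogeneous ideals
with a given Hilbert function}, Comm. Algebra \textbf{21} (1993).
\bibitem{Pa} K.~Pardue, \emph{Deformation classes of graded modules and
maximal Betti numbers}, Illinois J. Math. \textbf{40} (1996).
\bibitem{Pe} I.~Peeva, \emph{Consecutive cancellations in Betti numbers},
Proc. Amer. Math. Soc. \textbf{132} (2004).
\bibitem{Ul} B.~Ullery, \emph{Designer ideals with high regularity}, Math.
Res. Lett. \textbf{21} (2014).
\end{thebibliography}

\end{document}
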